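\documentclass[leqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newenvironment{stmt}[1]%
{\begin{equation}\label{#1}\begin{minipage}[c]{0.88\textwidth}}%
{\end{minipage}\end{equation}\ignorespacesafterend}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\newcommand{\rs}{\mathord{\upharpoonright}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Uncountable structures with free automorphism groups}
\author{Claude}
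\date{Autonomous unpublished manuscript}

\keywords{Free groups as automorphism groups, closed permutation
groups, dominating number, Cohen and Mitchell forcing.}

\begin{abstract}
A problem left open by P.\,L\"ucke and S.\,Shelah is settled:
it is consistent, relative to an inaccessible cardinal, that no
structure of cardinality $\aleph_1$ has an automorphism group which is
free of rank greater than $\aleph_1.$
The same can be arranged at any regular uncountable $\lambda,$ and
no large cardinal is needed to exclude the rank $2^\lambda.$
In the other direction, the rank $2^\lambda$ is shown to occur under a
hypothesis weaker than $\lambda^{\aleph_0}=\lambda.$
\end{abstract}
\maketitle

\section*{Introduction.}
A structure of infinite cardinality $\lambda$ can have as many as
$2^\lambda$ automorphisms.
Can its automorphism group be \emph{free} of rank greater than
$\lambda$?
Shelah showed that it cannot if $\lambda=\aleph_0$ \cite{Sh744}
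(for free abelian groups see Solecki \cite{Solecki}), nor if $\lambda$
is a strong limit cardinal of countable cofinality \cite{Sh771}.
Just, Shelah and Thomas \cite{JST} showed that, consistently, some
structure of cardinality $\aleph_1$ has automorphism group free of
rank $2^{\aleph_1}.$
The strongest results we know of are those of L\"ucke and
Shelah \cite{LS}, who obtain the rank $2^\lambda$
whenever $\lambda^{\aleph_0}=\lambda.$
They also prove that a negative answer at a cardinal of uncountable
cofinality would imply the existence of large cardinals in inner
models.
They leave open whether such a negative answer is consistent, and
even whether the rank $2^\lambda$ can fail to occur at such a cardinal.

We shall show that both can happen.
After enough Cohen reals are added, the rank $2^\lambda$ does not occur
(Theorem~\ref{T.Cohen}).
If $\lambda$ is regular and uncountable and there is an inaccessible
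cardinal above it, then in a suitable generic extension no rank greater
than $\lambda$ occurs (Theorem~\ref{T.main}).
Both results hold for free abelian groups as well.

The obstruction we study appears in Bergman's construction \cite{Bergman} of a
subgroup of $\Z^\omega$ whose dual is free of uncountable rank.
He observes that convergent sequences give rise to infinite sums which
spoil freeness, and he disposes of these by cutting small
``perforations'' in neighborhoods.
In \S\ref{S.first} we describe the same difficulty for permutation
groups, and in \S\S\ref{S.perforate}-\ref{S.few} we find how
large a set one must act on to overcome it while keeping the
convergent sequences.
The answer is the dominating number $\dd.$
One half of this statement lets us replace $2^{\aleph_0}$ by $\dd$ in
the theorem of L\"ucke and Shelah (Theorem~\ref{T.positive}).
The other half reduces our problem to that of producing convergent
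sequences of automorphisms.
We do that in \S\S\ref{S.generic}-\ref{S.model}, by modifying the
generic object.
\S\ref{S.left} lists some cases that remain open.

(Permutations act on the right, and $\Sym(\Omega)$ has the topology of
pointwise convergence, $\Omega$ being discrete.
The automorphism groups of structures with universe $\Omega$ are exactly
the closed subgroups of $\Sym(\Omega),$ and $|\Omega|$ relations always
suffice: one can use the orbits of the group on finite tuples.
The problem is posed in \cite{LS} for fields; as explained there, this
makes no difference.
The cardinal $\dd$ is the least size of a family of functions
$\omega\to\omega$ such that every such function is bounded by a member
of the family; it does not matter whether we require this everywhere or
only eventually \cite{Blass}.
We write $\cf[\mu]^{\aleph_0}$ for the least size of a family of
countable subsets of $\mu$ which is cofinal under inclusion.
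For standard facts about forcing, see \cite{Jech}.)

\section{The obvious action, and why it fails.}\label{S.first}
Let $F$ be the free group on the Cantor set $2^\omega,$ and $F_n$ the
free group on the set $2^n$ of binary strings of length $n.$
Truncation of strings gives homomorphisms $F\to F_{n+1}\to F_n,$ so $F$
acts by right multiplication on the disjoint union of the $F_n.$
This is a faithful action of a free group of rank $2^{\aleph_0}$ on a
countable set.

But the image is not closed; its closure is the inverse limit
$\widehat F$ of the $F_n.$
For example, if distinct points $y_0,y_1,\dots$ of $2^\omega$
converge to a point $x,$ then the product
\begin{equation}\label{d.product}
(y_0\,y_1^{-1})\,(y_2\,y_3^{-1})\,(y_4\,y_5^{-1})\,\cdots
\end{equation}
has only finitely many nontrivial factors in each $F_n,$ and defines an
element of $\widehat F$ not in $F.$

The additive version of~(\ref{d.product}) is the obstruction met in
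\cite[\S1]{Bergman}.
It is removed there by adding to the compact topology a finer one, in
which the $y_m$ can be enclosed in tiny clopen holes and cut out of a
neighborhood of $x.$
For us each such refinement has a cost, since it must be witnessed by
new points of the set acted on, and there are $2^{\aleph_0}$ sequences
to deal with.

Noncommutativity allows us to economize.
As the factors of~(\ref{d.product}) are applied to a point, that point
moves.
To keep it from settling down, we only need the point reached after $m$
factors to distinguish a small hole around $y_{2m}$ from the rest of the
Cantor set.
So we shall let $F$ act on trees whose vertices see finer and finer
clopen sets as one moves away from the root.
It then no longer matters where the holes are, but only how fast they
shrink, and $\dd$ rates of shrinking will do.

\section{Perforating the action.}\label{S.perforate}

\begin{definition}\label{D.tree}
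Let $r:\omega\to\omega$ be nondecreasing.
Then $T_r$ will denote the countable set of all finite sequences
$s=(a_0^{\eps_0},\dots,a_{d-1}^{\eps_{d-1}}),$ where
$a_j\in 2^{r(j)}$ and $\eps_j=\pm1,$ such that $a_{j+1}$ never extends
$a_j$ when $\eps_{j+1}=-\eps_j.$
We call $d$ the \emph{depth} of $s,$ and write $o$ for the empty
sequence.

For $x\in2^\omega$ and $\eps=\pm1,$ we obtain $s\cdot x^\eps$ by
deleting the last term of $s$ if $d>0,$ $\eps=-\eps_{d-1}$ and $x$
extends $a_{d-1},$ and by appending $(x\rs r(d))^\eps$ to $s$ otherwise.
\end{definition}

Here a string counts as an extension of itself.
Clearly $x^{-\eps}$ deletes a term that $x^\eps$ has appended.
It also restores a term that $x^\eps$ has deleted, since the condition
on consecutive terms prevents a second deletion.
So we have an action of $F$ on $T_r.$
Note that if $s$ has depth $d,$ then $s\cdot x^\eps$ depends on $x$ only
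through $x\rs r(d).$

We need two facts about these actions.
The first compares different rates.
\begin{stmt}{d.compare}
If $r'\leq r$ are nondecreasing, there is an $F$-equivariant map
$T_r\to T_{r'}$ which takes $o$ to $o$ and does not increase depth.
If $r'$ and $r$ agree below $d,$ it fixes all sequences of depth
$\leq d.$
\end{stmt}
Indeed, send $(a_0^{\eps_0},\dots,a_{d-1}^{\eps_{d-1}})$ to
$o\cdot x_0^{\eps_0}\cdots x_{d-1}^{\eps_{d-1}}\in T_{r'},$ where
$x_j\in2^\omega$ is any extension of $a_j.$
After $j$ steps the depth is at most $j,$ so the next step depends only
on $x_j\rs r'(j),$ which is determined by $a_j.$
Thus the map is well defined.
It respects those steps of the action which append a term, hence also
their inverses, and the remaining assertions are clear.

Let us write $T_{r,n}$ for the set $T_{r'}$ with $r'(j)=\min(r(j),n).$
The action of $F$ on it factors through $F_n.$
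The second fact is:
\begin{stmt}{d.noreturn}
Let $n=r(d),$ and apply a reduced word of $F_n$ to $o\in T_{r,n}$ one
letter at a time.
Once the depth exceeds $d,$ each further letter increases it.
\end{stmt}
For the step which first reaches depth $d+1$ appends the whole of the
letter just read.
The next letter is not the inverse of that one, so it too is appended
whole, and so on.

We can now show that every infinite word, or its inverse, drives $o$
off to infinity in some $T_r.$

\begin{lemma}\label{L.escape}
Let $w=(w_n)\in\widehat F,$ and suppose the lengths of the reduced
words $w_n$ are unbounded.
Then, after replacing $w$ by $w^{-1}$ if necessary, there is a function
$\rho:\omega\to\omega$ such that for every nondecreasing $r\geq\rho$ and
every $d,$ the element $o\cdot w_{r(d)}$ of $T_{r,r(d)}$ has depth
greater than $d.$
\end{lemma}

\begin{proof}
Let $P_n$ be the set of prefixes of $w_n,$ ordered by length.
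The images in $F_n$ of the successive prefixes of $w_{n+1}$ form a path
from $1$ to $w_n$ in the Cayley graph of $F_n.$
That graph is a tree, so the path visits every member of $P_n,$ and
the first visits occur in order.
Sending each $v\in P_n$ to the shortest prefix of $w_{n+1}$ with image
$v,$ we therefore get an order embedding $P_n\to P_{n+1}.$

The direct limit of the $P_n$ is an infinite linearly ordered set, so it
contains a strictly monotone sequence $t^0,t^1,\dots\,.$
Each $t^d$ is represented, for all large $n,$ by a prefix $t^d_n$ of
$w_n,$ and $t^d_{n+1}$ has image $t^d_n.$
If the sequence is decreasing, replace $w$ by $w^{-1},$ and $t^d_n$ by
the prefix $w_n^{-1}t^d_n$ of $w_n^{-1}.$
So we may assume it increasing.
After discarding its first term, we can choose $\rho(d)$ so that for
$n\geq\rho(d),$ the words $t^0_n,\dots,t^{d+1}_n$ are defined, and are
nonempty prefixes of $w_n$ of strictly increasing length.

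Given $r\geq\rho,$ we claim that for every $d,$
\begin{stmt}{d.deep}
$o\cdot t^d_{r(d)}$ has depth greater than $d$ in $T_{r,r(d)}.$
\end{stmt}
This holds for $d=0$ because $T_{r,r(0)}$ is just $F_{r(0)},$ with the
action by right multiplication.
If it holds for $d,$ then by~(\ref{d.noreturn}),
$o\cdot t^{d+1}_{r(d)}$ has depth greater than $d+1.$
That element is the image of $o\cdot t^{d+1}_{r(d+1)}$ under the map
$T_{r,r(d+1)}\to T_{r,r(d)}$ of~(\ref{d.compare}), which
gives~(\ref{d.deep}) for $d+1.$
Finally, (\ref{d.deep}) and~(\ref{d.noreturn}) give the assertion of the
lemma.
\end{proof}

We apply this with $2^\omega$ replaced by an arbitrary Cantor cube.

\begin{theorem}\label{T.positive}
Let $\lambda$ and $\mu$ be infinite cardinals with $\lambda\geq\dd$ and
$\lambda\geq\cf[\mu]^{\aleph_0}.$
Then $\Sym(\lambda)$ has a closed subgroup which is free on a subset
homeomorphic to the compact space $2^\mu.$

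In particular, if $\dd\leq\lambda=\cf[\lambda]^{\aleph_0},$ then some
structure of cardinality $\lambda$ has automorphism group free of rank
$2^\lambda.$
\end{theorem}

\begin{proof}
Let $E$ be the free group on $2^\mu,$ and for finite $u\subseteq\mu,$
let $E_u$ be the free group on $2^u.$
Then $E$ acts on $E_u$ by restriction and right multiplication.
Choose a cofinal family $\mathcal A$ of at most $\lambda$ countably
infinite subsets of $\mu,$ and a family $\mathcal D$ of $\dd$
nondecreasing functions such that every $\rho:\omega\to\omega$ is
everywhere bounded by one of them.
Enumerate each $A\in\mathcal A$ in order type $\omega.$
This gives a map $2^\mu\to2^A\cong2^\omega,$ and so, for each
$r\in\mathcal D,$ an action of $E$ on a copy $T^A_r$ of $T_r.$

Let $\Omega$ be the disjoint union of all the $E_u$ and $T^A_r,$
together with $\lambda$ fixed points.
Our hypotheses imply $\mu\leq\lambda,$ so $|\Omega|=\lambda.$
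The action is faithful, since finitely many distinct points of $2^\mu$
have distinct restrictions to some $u.$
For each $s\in\Omega,$ the point $s\cdot x$ depends on only finitely
many coordinates of $x\in2^\mu,$ so the map $2^\mu\to\Sym(\Omega)$ is
continuous, hence a homeomorphism onto its image.

Now let $g\in\Sym(\Omega)$ lie in the closure of $E;$ thus $g$ agrees
with a member of $E$ on each finite set.
Then $g$ acts on each $E_u$ as right multiplication by some element
$w_u,$ and these elements are compatible with restriction.
The element $g^{-1}$ corresponds in the same way to the $w_u^{-1}.$

We claim that the lengths of the $w_u$ are bounded.
If not, then since they do not decrease as $u$ grows, they are unbounded
as $u$ runs over the finite initial segments of some
$A\in\mathcal A.$
These $w_u$ form an element $w=(w_n)$ of $\widehat F.$
Replacing $g$ by $g^{-1}$ if necessary, take $\rho$ as in
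Lemma~\ref{L.escape}, and take $r\geq\rho$ in $\mathcal D.$
Let $d$ be the depth of $o\cdot g$ in $T^A_r.$
Some $v\in E$ satisfies $o\cdot v=o\cdot g$ and has image $w_{r(d)}$ in
$F_{r(d)}.$
By~(\ref{d.compare}), $o\cdot w_{r(d)}$ then has depth at most $d$ in
$T_{r,r(d)},$ contradicting the lemma.

So let all $w_u$ have length at most $\ell.$
Give $Y=2^\mu\sqcup(2^\mu)^{-1}\sqcup\{1\}$ its natural compact
topology.
For each $u,$ the members of $Y^\ell$ whose product has image $w_u$ form
a nonempty closed set, and these sets are downward directed.
Hence some $w\in E$ has image $w_u$ for every $u.$
Replacing $g$ by $gw^{-1},$ we may assume that all $w_u=1,$ and must
show that $g=1.$

Let $s\in T^A_r.$
For each $n,$ some $v\in E$ with trivial image in $F_n$ satisfies
$s\cdot v=s\cdot g.$
So $s$ and $s\cdot g$ have the same image in $T_{r,n}.$
For large $n$ the map $T_r\to T_{r,n}$ fixes both of them,
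by~(\ref{d.compare}); hence $s\cdot g=s.$
\end{proof}

Since $\lambda^{\aleph_0}=2^{\aleph_0}\cdot\cf[\lambda]^{\aleph_0},$ the
hypothesis of the last assertion is that of \cite{LS} with $\dd$ in
place of $2^{\aleph_0}.$
It holds whenever $\dd\leq\lambda<\aleph_\omega;$ for instance, for
$\lambda=\aleph_1$ after any number of random reals are added to a model
of the continuum hypothesis.
Taking $\mu=\aleph_0,$ we also get a free automorphism group of rank
greater than $\lambda$ whenever $\dd\leq\lambda<2^{\aleph_0},$
whatever the cofinality of $\lambda.$

(The theorem is akin to Graev's result that the free topological group
on a compact space is complete \cite{Graev}, and the cardinals $\dd$ and
$\cf[\mu]^{\aleph_0}$ are familiar from the study of the characters of
such groups \cite{NT}, \cite{CFHT}.
Here, however, we need a topology given by open subgroups; for free
objects of that sort see \cite{MS}.)

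\section{Fewer than $\dd$ points are not enough.}\label{S.few}

We now show that on a smaller set, some relative
of~(\ref{d.product}) always converges.
To get a contradiction to freeness without knowing a basis, we use
products with nested powers, a device of Higman \cite{Higman} and Dudley
\cite{Dudley}; compare also \cite{Sh744}.
What has to be added is the observation that a \emph{single} long enough
gap in the sequence of factors makes such a product converge at a given
point.

\begin{lemma}\label{L.few}
Let $|\Omega|<\dd,$ and let $G$ be a closed subgroup of $\Sym(\Omega)$
containing elements $g_n\neq1$ which converge to $1.$
Then $G$ is neither free nor free abelian.
\end{lemma}

\begin{proof}
Suppose it is one or the other, and let $|g|$ denote word length with
respect to a basis.
In either case,
\begin{equation}\label{d.power}
|g^k|\ \geq\ |g|+k-1\qquad(g\neq1,\ k\geq1).
\end{equation}
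Put $k_n=|g_n|+2$ and $R(n)=\prod_{m\leq n}(k_m+1).$
For $\alpha\in\Omega,$ let $B(\alpha,n)$ be the finite set of images of
$\alpha$ under words of length at most $R(n)$ in
$g_0^{\pm1},\dots,g_n^{\pm1}.$
Choose an increasing function $f_\alpha:\omega\to\omega$ such that
\begin{stmt}{d.fix}
$g_m$ fixes $B(\alpha,n)$ pointwise for all $m\geq f_\alpha(n).$
\end{stmt}

Since $|\Omega|<\dd,$ there is an increasing function $e,$ with $e(n)>n$
for all $n,$ which is not eventually bounded by any of the functions
$f_\alpha\circ f_\alpha.$
Let $n_0=0$ and $n_{j+1}=e(n_j).$
Then
\begin{stmt}{d.gap}
For each $\alpha\in\Omega$ there are infinitely many $j$ with
$n_{j+1}\geq f_\alpha(n_j).$
\end{stmt}
For otherwise, whenever $j$ is large and $n_j\leq m<n_{j+1},$ we would
have
\[
e(m)\ \leq\ n_{j+2}\ <\ f_\alpha(n_{j+1})\ \leq\
f_\alpha(f_\alpha(n_j))\ \leq\ f_\alpha(f_\alpha(m)).
\]

For $i\leq j$ define words $W_{i,j}$ in the letters $g_n,$ by downward
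recursion on $i:$
\[
W_{j,j}=g_{n_j},\qquad W_{i,j}=g_{n_i}\,(W_{i+1,j})^{k_{n_i}}
\quad(i<j).
\]
The word $W_{i,j}$ has at most $R(n_j)$ letters, and for $j'>j,$ the
word $W_{i,j'}$ arises from it by inserting letters $g_m$ with
$m\geq n_{j+1}.$
Given $\alpha$ and $i,$ take $j\geq i$ as in~(\ref{d.gap}).
When $W_{i,j}$ or its inverse is applied to $\alpha$ one letter at a
time, all the points visited lie in $B(\alpha,n_j).$
So by~(\ref{d.fix}) the inserted letters have no effect, and
$\alpha\cdot W_{i,j'}^{\pm1}=\alpha\cdot W_{i,j}^{\pm1}$ for all
$j'\geq j.$

Thus for each $i,$ the permutations $W_{i,j}$ and their inverses
converge pointwise as $j\to\infty.$
The limit $h_i$ of the $W_{i,j}$ is therefore a permutation, and it lies
in the closed group $G.$
By continuity,
\begin{equation}\label{d.nested}
h_i\ =\ g_{n_i}\,h_{i+1}^{k_{n_i}}\qquad(i\in\omega).
\end{equation}
If $h_{i+1}\neq1,$ then~(\ref{d.power}) and the choice of $k_{n_i}$ give
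$|h_i|\geq|h_{i+1}|+1,$ and in particular $h_i\neq1.$
Hence $h_i\neq1$ implies $|h_0|>i.$
So $h_i=1$ for all large $i,$ and then~(\ref{d.nested}) gives
$g_{n_i}=1,$ a contradiction.
\end{proof}

Together with the case $\mu=\aleph_0$ of Theorem~\ref{T.positive}, this
yields

\begin{corollary}\label{C.d}
The least $\lambda$ such that $\Sym(\lambda)$ has a closed free subgroup
containing a convergent sequence of distinct elements is $\dd.$\qed
\end{corollary}

\section{Perforating generic compact sets.}\label{S.generic}

It remains to find models in which every large automorphism group
contains a convergent sequence.
We shall add Cohen reals in the guise of compact subsets of $2^\omega,$
and vary a given automorphism by cutting small holes in these sets.
In this section any kind of finite modification would serve.
In the next, it will be essential that our modifications only
\emph{remove} points.

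A \emph{level} is a nonempty subset $t$ of some $2^n,$ and $n$ is its
\emph{height}.
A level $t'$ extends $t$ if its height is at least $n$ and
$\{a\rs n\mid a\in t'\}=t.$
For a set $I,$ let $\PP_I$ consist of the finite partial functions $p$
from $I$ to the set of levels, with $q\leq p$ if
$\dom q\supseteq\dom p$ and $q(\gamma)$ extends $p(\gamma)$ for all
$\gamma\in\dom p.$
The levels form a countable atomless poset, so $\PP_I$ is
equivalent to the forcing which adds one Cohen real for each
$\gamma\in I.$
In particular it is ccc in every model.

A family $Z=(Z_\gamma)_{\gamma\in I}$ of nonempty compact subsets of
$2^\omega$ \emph{satisfies} $p$ if for each $\gamma\in\dom p,$ we have
$p(\gamma)=\{z\rs n\mid z\in Z_\gamma\},$ where $n$ is the height of
$p(\gamma).$
(When passing between models, we identify a compact set with its tree of
finite initial segments.)
A generic filter on $\PP_I$ is the set of conditions satisfied by a
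unique such family, which we also call generic.

\begin{definition}\label{D.perf}
A \emph{perforation} of $Z$ is a family of nonempty sets
$Z'_\gamma=Z_\gamma\cap U_\gamma,$ where the
$U_\gamma\subseteq2^\omega$ are clopen, and all but finitely many of
them equal $2^\omega.$
\end{definition}

\begin{lemma}\label{L.generic}
If $Z$ is $\PP_I$-generic over a model $W$ of\/ \textup{ZFC}, so is
every perforation $Z'$ of $Z.$
\end{lemma}

\begin{proof}
Take a condition $p$ satisfied by $Z$ such that whenever
$U_\gamma\neq2^\omega,$ we have $\gamma\in\dom p,$ and the height of
$p(\gamma)$ is large enough to determine membership in $U_\gamma.$
For $q\leq p,$ let $q^U$ be the condition obtained by deleting from each
$q(\gamma)$ the strings that lie outside $U_\gamma.$
If $Z$ satisfies $q,$ then $Z'$ satisfies $q^U.$
Every extension of $q^U$ has the form $q_1^U$ with $q_1\leq q;$ to get
$q_1,$ put back the deleted strings, prolonged arbitrarily to the
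required height.
So if $D\in W$ is dense, then $\{q\leq p\mid q^U\in D\}$ is dense below
$p,$ and $Z'$ satisfies a member of $D.$
\end{proof}

\begin{lemma}\label{L.sequence}
Let $Z$ be $\PP_I$-generic over $W,$ let $M\in W$ be a structure with
universe $\lambda,$ and let $\dot x\in W$ be a name whose value
$x=\dot x^Z$ is an automorphism of $M$ not belonging to $W.$
Then $W[Z]$ contains a sequence of perforations $Z^n$ of $Z$ such that
the values $x_n=\dot x^{Z^n}$ are automorphisms of $M,$ are different
from $x,$ and converge to $x.$
\end{lemma}

\begin{proof}
Since $x\notin W,$ no condition satisfied by $Z$ decides all the values
of $\dot x.$
So $Z$ satisfies a condition $p^*$ which forces $\dot x\in\Aut(M),$ and
no extension of which decides all those values.
Every $q\leq p^*$ then has two extensions $q_0,q_1$ which force
different values for some $\dot x(i).$
By a closure argument in $W,$ there is a countable set $A\subseteq I,$
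containing $\dom p^*,$ such that for $q\leq p^*$ in $\PP_A$ we can find
$q_0$ and $q_1$ in $\PP_A.$
We claim that
\begin{stmt}{d.change}
If $Z$ satisfies a condition $p\leq p^*$ in $\PP_A,$ then some
perforation $Z'$ of $Z,$ agreeing with $Z$ outside $A,$ satisfies $p$
and has $\dot x^{Z'}\neq x.$
\end{stmt}

Given $q\leq p$ in $\PP_A,$ choose $q_0,q_1\in\PP_A$ as above, and
extend them so that they have the same domain and all their levels have
the same height.
Then $\gamma\mapsto q_0(\gamma)\cup q_1(\gamma)$ is a condition
extending $q.$
Conditions obtained in this way are thus dense below $p$ in $\PP_A,$ so
$Z$ satisfies one of them.
Now for $j=0,1,$ form a perforation of $Z$ by keeping, for each
$\gamma\in\dom q_j,$ only those points of $Z_\gamma$ which extend a
string in $q_j(\gamma).$
It satisfies $q_j,$ hence $p,$ and it is generic by
Lemma~\ref{L.generic}.
So these two perforations give different values to $\dot x,$ and
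at least one of them is as required in~(\ref{d.change}).

Since $A$ is countable, the filter of conditions in $\PP_A$ satisfied by
$Z$ is generated by a sequence $p^*\geq p_0\geq p_1\geq\cdots\,.$
Let $Z^n$ be given by~(\ref{d.change}) for $p_n.$
Then $x_n\in\Aut(M)$ and $x_n\neq x.$
Every condition in $\PP_I$ satisfied by $Z$ is satisfied by $Z^n$ for
all large $n.$
Applying this to a condition that decides $\dot x(i),$ we see that
$x_n(i)=x(i)$ for all large $n.$
\end{proof}

This already disposes of the rank $2^\lambda.$

\begin{theorem}\label{T.Cohen}
Let $\lambda$ be an infinite cardinal, let $\theta$ be the value of
$2^\lambda$ in the ground model $V,$ and add $\kappa>\theta$ Cohen reals.
In the extension, every free or free abelian automorphism group of a
structure of cardinality $\lambda$ has rank at most $\theta,$ and so has
rank less than $2^\lambda.$
\end{theorem}

\begin{proof}
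Write the extension as $V[Z],$ with $Z$ generic for $\PP_\kappa.$
By the ccc, cardinals are preserved, and each subset of $\lambda$ lies in
a model $W=V[Z\rs B]$ with $B\in V$ and $|B|\leq\lambda.$
The remaining coordinates add functions $\omega\to\omega$ not bounded by
any in $W,$ so $\dd>\lambda$ in $V[Z].$

Let $M\in V[Z]$ be a structure on $\lambda,$ which we may take to have at
most $\lambda$ relations.
Then $M$ lies in such a model $W,$ and counting names shows that $W$
contains only $\theta$ functions $\lambda\to\lambda.$
So if $|\Aut(M)|>\theta,$ some automorphism $x$ is not in $W.$
Apply Lemma~\ref{L.sequence} with $I=\kappa\setminus B,$ and then
Lemma~\ref{L.few} with $g_n=x_nx^{-1}.$
\end{proof}

For example, after $\aleph_3$ Cohen reals are added to a model of GCH,
no structure of cardinality $\aleph_1$ has automorphism group free of
rank $2^{\aleph_1}.$
The existence of such a structure is thus independent of ZFC.

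\section{Describing the model, and excluding all ranks above
$\lambda.$}\label{S.model}

Let $\lambda$ be regular and uncountable, and let $\kappa>\lambda$ be
inaccessible.
We want to add $\kappa$ Cohen reals while making $\kappa$ the successor
of $\lambda.$
A product with the Levy collapse will not do, since automorphisms added
by the collapse alone are out of reach of Lemma~\ref{L.sequence}.
We follow Mitchell \cite{Mitchell} in letting the collapsing functions
depend on the Cohen reals, and Abraham \cite{Abraham} in viewing the
result as a projection of a product.
In our version, the collapse supplies locally constant functions on
$(2^\omega)^\kappa,$ and the model remembers these only on
$\prod_\gamma Z_\gamma.$
It will then remember them on every perforation as well.

Write $\PP=\PP_\kappa.$
For $p\in\PP,$ let $[p]$ be the clopen set of those
$y\in(2^\omega)^\kappa$ such that $y_\gamma$ extends a string in
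$p(\gamma)$ for each $\gamma\in\dom p.$
For $\lambda\leq\alpha<\kappa,$ let $C_\alpha$ be the set of functions
$(2^\omega)^\kappa\to\alpha$ that depend on only finitely many digits
$y_\gamma(n),$ all with $\gamma<\alpha.$
Such a function is given by a finite table.
So it makes sense in every model, whether two such functions agree on
$[p]$ is absolute, and $|C_\alpha|=|\alpha|.$

Let $\QQ$ be the set of partial functions $h$ on
$[\lambda,\kappa)\times\lambda,$ of size less than $\lambda,$ with
$h(\alpha,i)\in C_\alpha$ for all $(\alpha,i)\in\dom h,$ ordered by
reverse inclusion.
This is a copy of the Levy collapse; it is ${<}\lambda$-closed and
$\kappa$-cc.
We write $\leq$ for the product order on $\PP\times\QQ.$

\begin{definition}\label{D.M}
$\MM$ will denote the set $\PP\times\QQ$ with the following preorder:
$(p',h')\preceq(p,h)$ if $p'\leq p,$ $\dom h'\supseteq\dom h,$ and for
every $\zeta\in\dom h,$ the functions $h'(\zeta)$ and $h(\zeta)$ agree
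on $[p'].$
Two conditions are \emph{equivalent} if each is $\preceq$ the other.
\end{definition}

Clearly $\leq$ implies $\preceq.$
In the other direction,
\begin{stmt}{d.project}
If $(p',h')\preceq(p,h),$ then $(p',h')$ is equivalent to a condition
$(p',h'')\leq(p,h).$
\end{stmt}
(Let $h''$ agree with $h$ on $\dom h,$ and with $h'$ elsewhere.)

Let $(Z,H)$ be generic over $V$ for the product $\PP\times\QQ,$ where $H$
is the union of the generic filter on $\QQ.$
Let $G(Z,H)$ be the set of conditions which are $\succeq$ some $(q,k)$
such that $Z$ satisfies $q$ and $k\subseteq H.$
By~(\ref{d.project}), dense open subsets of $\MM$ are dense in the
product, so $G(Z,H)$ is an $\MM$-generic filter.
Our model is
\[
N\ =\ V[G(Z,H)],\qquad\text{so that}\qquad
V[Z]\ \subseteq\ N\ \subseteq\ V[H][Z].
\]
We regard an $\MM$-name $\tau$ also as a name for the product, by
evaluating it at $G(Z,H).$
It follows from~(\ref{d.project}) that for ordinals $i$ and $v,$ a
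condition forces $\tau(i)=v$ in the product if and only if it does so in
$\MM.$
Hence
\begin{stmt}{d.equiv}
Equivalent conditions force the same statements $\tau(i)=v$ in the
product.
\end{stmt}

We first compute cardinals.

\begin{lemma}\label{L.cardinals}
All cardinals and cofinalities $\leq\lambda$ or $\geq\kappa$ are
preserved in $V[H][Z]$ and in $N.$
In $N$ we have $\lambda^+=\dd=2^\lambda=\kappa.$
\end{lemma}

\begin{proof}
The preservation statement holds for $V[H],$ where $\kappa=2^\lambda.$
Both facts persist in the ccc extension $V[H][Z].$
So the preservation statement holds for the intermediate model $N,$ and
$2^\lambda\leq\kappa$ there.

Fix $y\in\prod_\gamma Z_\gamma$ in $V[Z],$ and let
$\lambda\leq\alpha<\kappa.$
The function $i\mapsto H(\alpha,i)(y)$ belongs to $N,$ since its value at
$i$ is $h(\alpha,i)(y)$ for any $(p,h)\in G(Z,H)$ with
$(\alpha,i)\in\dom h.$
It maps $\lambda$ onto $\alpha,$ because by genericity every constant
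function in $C_\alpha$ is some $H(\alpha,i).$
Thus $\kappa=\lambda^+$ in $N.$

Finally, since $\PP$ is ccc in $V[H],$
\begin{stmt}{d.bounded}
Every subset of $\lambda$ in $N$ lies in $V[H][Z\rs\beta]$ for some
$\beta$ with $\lambda\leq\beta<\kappa.$
\end{stmt}
The set $Z_\beta\in N$ yields a Cohen real over that model.
So no family of $\lambda$ functions $\omega\to\omega$ is dominating in
$N,$ and $\lambda<\dd\leq2^\lambda.$
\end{proof}

The next lemma says that $N$ is large enough to contain the sequences
produced in \S\ref{S.generic}.

\begin{lemma}\label{L.closed}
If $(Z^n)_{n\in\omega}\in V[H][Z]$ is a sequence of perforations of $Z,$
then the sequence of filters $G(Z^n,H)$ belongs to $N.$
\end{lemma}

\begin{proof}
Each perforation is specified by finitely many ordinals and clopen sets.
Since $\PP$ is ccc and $\QQ$ is countably closed, Easton's lemma says
that every $\omega$-sequence of ordinals in $V[H][Z]$ lies in $V[Z].$
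So $(Z^n)_{n\in\omega}\in N.$
It is now enough to check that for every perforation $Z',$
\begin{stmt}{d.recover}
$G(Z',H)$ is the set of conditions which are $\succeq$ some $(q,k)$ such
that $Z'$ satisfies $q$ and $(\emptyset,k)\in G(Z,H).$
\end{stmt}
One inclusion holds because $(\emptyset,k)\in G(Z,H)$ for every
$k\subseteq H$ in $\QQ.$
For the other, let $(q,k)$ be as in~(\ref{d.recover}), and take
$(q_1,k_1)\preceq(\emptyset,k)$ such that $Z$ satisfies $q_1$ and
$k_1\subseteq H.$
Let $q'\leq q$ be a condition satisfied by $Z'$ whose domain and heights
are at least as large as those of $q_1.$
Since $Z'_\gamma\subseteq Z_\gamma$ for all $\gamma,$ we have
$[q']\subseteq[q_1].$
So $(q',k_1)\preceq(q,k),$ which shows that $(q,k)\in G(Z',H).$
\end{proof}

On the other hand, $N$ contains very little of what $H$ adds by itself.

\begin{lemma}\label{L.small}
Let $\lambda\leq\beta<\kappa.$
Then fewer than $\kappa$ functions $\lambda\to\lambda$ belong both to
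$N$ and to $V[H][Z\rs\beta].$
\end{lemma}

\begin{proof}
Write $\QQ=\QQ^-\times\QQ^+,$ where $\QQ^-$ involves the pairs
$(\alpha,i)$ with $\alpha<\beta+\omega$ and $\QQ^+$ the others, and let
$\RR=\PP_\beta\times\QQ^-.$
We regard conditions in the product as triples
\[
(a,p,h)\ \in\ \RR\times\PP_{[\beta,\kappa)}\times\QQ^+.
\]
Let $K$ be the generic filter on $\RR$ determined by $(Z,H).$
Since $\kappa$ is inaccessible, $|\RR|<\kappa,$ and $V[K]$ contains fewer
than $\kappa$ functions $\lambda\to\lambda.$
We shall show that every function $x$ as in the statement lies in
$V[K].$

Choose an $\MM$-name $\tau$ and an $(\RR\times\QQ^+)$-name $\sigma$ for
$x,$ each forced to be a function $\lambda\to\lambda,$ and a condition
$(a^*,p^*,h^*)$ in the generic filter of the product which forces
$\sigma=\tau.$
We claim that
\begin{stmt}{d.decide}
If $a\leq a^*$ and $h_0,h_1\leq h^*,$ and $(a,h_j)$ forces
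$\sigma(i)=v_j$ for $j=0,1,$ then $v_0=v_1.$
\end{stmt}
This will finish the proof.
For $x(i)$ will then be the unique $v$ such that some $(a,h),$ with
$a\in K,$ $a\leq a^*$ and $h\leq h^*,$ forces $\sigma(i)=v;$ and this
defines $x$ in $V[K].$

To prove~(\ref{d.decide}), extend $h_0$ and $h_1$ so that they have the
same domain.
Pick $\gamma\in[\beta,\beta+\omega)$ outside $\dom p^*,$ and split
$(2^\omega)^\kappa$ into the two clopen sets
$Y_j=\{y\mid y_\gamma(0)=j\}.$
For each $\zeta=(\alpha,i')$ in the common domain, let $m(\zeta)$ be the
function equal to $h_0(\zeta)$ on $Y_0$ and to $h_1(\zeta)$ on $Y_1.$
It belongs to $C_\alpha$ because $\gamma<\beta+\omega\leq\alpha.$
So $m\in\QQ^+,$ and $m\leq h^*.$
Choose $(a',m')\leq(a,m)$ forcing $\sigma(i)=v$ for some $v.$

Now fix $j.$
Let $h'_j\leq h_j$ be the condition with the same domain as $m'$ which
agrees with $h_j$ on $\dom m$ and with $m'$ elsewhere.
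Let $p_j$ extend $p^*$ by assigning to $\gamma$ the level whose only
member is the one-digit string $j.$
Then $[p_j]\subseteq Y_j,$ so the conditions
\[
(a',p_j,m')\qquad\text{and}\qquad(a',p_j,h'_j)
\]
are equivalent.
Both force $\sigma=\tau.$
Hence the first forces $\tau(i)=v,$ while the second forces
$\tau(i)=v_j.$
By~(\ref{d.equiv}), $v=v_j.$
As this holds for both values of $j,$ we get $v_0=v_1.$
\end{proof}

We now have everything we need.

\begin{theorem}\label{T.main}
Let $\lambda$ be a regular uncountable cardinal, and $\kappa>\lambda$ an
inaccessible cardinal.
There is a generic extension, with the same cardinals and cofinalities
up to and including $\lambda$ and with $\kappa=\lambda^+=2^\lambda,$ in
which every free or free abelian automorphism group of a structure of
cardinality $\lambda$ has rank at most $\lambda.$
\end{theorem}

\begin{proof}
We use the model $N.$
Let $M\in N$ be a structure on $\lambda,$ with at most $\lambda$
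relations, which has more than $\lambda$ automorphisms in $N.$
By Lemma~\ref{L.cardinals} it has $\kappa$ of them, and $\kappa$ remains
a cardinal in $V[H][Z].$
By~(\ref{d.bounded}), $M$ lies in a model $W=V[H][Z\rs\beta],$ and by
Lemma~\ref{L.small}, some automorphism $x\in N$ does not lie in $W.$

Take an $\MM$-name $\tau$ with $x=\tau^{G(Z,H)}.$
The model $V[H][Z]$ is a generic extension of $W$ by
$\PP_{[\beta,\kappa)}.$
Let $\dot x\in W$ be a name for this forcing whose value at any generic
family $Z''$ is the value of $\tau$ at $G(Z\rs\beta\cup Z'',H).$
Lemma~\ref{L.sequence} gives a sequence of perforations $Z^n$ of $Z,$
agreeing with $Z$ below $\beta,$ such that the functions
$x_n=\tau^{G(Z^n,H)}$ are automorphisms of $M,$ different from $x,$
which converge to $x.$
By Lemma~\ref{L.closed}, the sequence $(x_n)_{n\in\omega}$ belongs to
$N.$
Since $\lambda<\dd$ in $N,$ we can apply Lemma~\ref{L.few} there to the
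elements $x_nx^{-1},$ and conclude that $\Aut(M)$ is neither free nor
free abelian.
\end{proof}

The inaccessible cardinal cannot be avoided.
L\"ucke and Shelah \cite{LS} show that if some tree of height and
cardinality $\aleph_1$ has more than $\aleph_1$ cofinal branches, then
some structure of cardinality $\aleph_1$ has a free automorphism group of
rank greater than $\aleph_1.$
By a theorem of Solovay, such a tree exists unless $\aleph_2$ is
inaccessible in $L.$
So we have

\begin{corollary}\label{C.main}
The statement that no structure of cardinality $\aleph_1$ has an
automorphism group which is free of rank greater than $\aleph_1$ is
equiconsistent, over \textup{ZFC}, with the existence of an inaccessible
cardinal.\qed
\end{corollary}

Theorem~\ref{T.main} also bears on free duals, the subject of
\cite{Bergman}.
For an abelian group $A,$ the group $\Hom(A,\Z)$ acts on $A\times\Z$ by
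$(a,n)\cdot\varphi=(a,n+\varphi(a)),$ and this action is faithful, with
closed image.
So in $N,$ if $|A|\leq\lambda$ and the dual of $A$ is free, then that
dual has rank at most $\lambda.$

\section{What is left?}\label{S.left}

Theorem~\ref{T.Cohen} applies to every infinite $\lambda,$ but the
collapse in Theorem~\ref{T.main} needs $\lambda$ to be regular.

\begin{question}\label{Q.singular}
Can there be a singular cardinal $\lambda$ of uncountable cofinality such
that no structure of cardinality $\lambda$ has a free automorphism group
of rank greater than $\lambda$?
\end{question}

Both of our negative results depend on having $\lambda<\dd.$
At or above $\dd,$ Theorem~\ref{T.positive} shows that the rank
$2^\lambda$ can be missed only if $\cf[\lambda]^{\aleph_0}>\lambda.$
We do not know whether it can actually be missed there when $\lambda$
has uncountable cofinality.

\begin{question}\label{Q.above}
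Does \textup{ZFC} prove that for every $\lambda\geq\dd$ of uncountable
cofinality, some structure of cardinality $\lambda$ has automorphism
group free of rank $2^\lambda$?
\end{question}

Finally, the trees of \S\ref{S.perforate} rely on noncommutativity.
We do not know whether $\dd=\aleph_1$ is enough to give a structure of
cardinality $\aleph_1$ whose automorphism group is free \emph{abelian}
of rank $2^{\aleph_1}.$

\begin{thebibliography}{99}

\bibitem{Abraham} U.\,Abraham,
\emph{Aronszajn trees on $\aleph_2$ and $\aleph_3$},
Ann. Pure Appl. Logic \textbf{24} (1983), 213--230.

\bibitem{Bergman} G.\,M.\,Bergman,
\emph{More Abelian groups with free duals},
Port. Math. \textbf{69} (2012), 69--84.

\bibitem{Blass} A.\,Blass,
\emph{Combinatorial cardinal characteristics of the continuum},
Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{CFHT} C.\,Chis, M.\,V.\,Ferrer, S.\,Hern\'andez and B.\,Tsaban,
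\emph{The character of topological groups, via bounded systems,
Pontryagin--van Kampen duality and pcf theory},
J. Algebra \textbf{420} (2014), 86--119.

\bibitem{Dudley} R.\,M.\,Dudley,
\emph{Continuity of homomorphisms},
Duke Math. J. \textbf{28} (1961), 587--594.

\bibitem{Graev} M.\,I.\,Graev,
\emph{Free topological groups},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{12} (1948), 279--324.

\bibitem{Higman} G.\,Higman,
\emph{Unrestricted free products, and varieties of topological groups},
J. London Math. Soc. \textbf{27} (1952), 73--81.

\bibitem{Jech} T.\,Jech,
\emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JST} W.\,Just, S.\,Shelah and S.\,Thomas,
\emph{The automorphism tower problem revisited},
Adv. Math. \textbf{148} (1999), 243--265.

\bibitem{LS} P.\,L\"ucke and S.\,Shelah,
\emph{Free groups and automorphism groups of infinite structures},
Forum Math. Sigma \textbf{2} (2014), e8.
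Preprint version: \emph{Free groups and automorphism groups of infinite
fields}, arXiv:1211.6891.

\bibitem{MS} M.\,Megrelishvili and M.\,Shlossberg,
\emph{Free non-archimedean topological groups},
Comment. Math. Univ. Carolin. \textbf{54} (2013), 273--312.

\bibitem{Mitchell} W.\,Mitchell,
\emph{Aronszajn trees and the independence of the transfer property},
Ann. Math. Logic \textbf{5} (1972), 21--46.

\bibitem{NT} P.\,Nickolas and M.\,Tkachenko,
\emph{The character of free topological groups I, II},
Appl. Gen. Topol. \textbf{6} (2005), 15--41, 43--56.

\bibitem{Sh744} S.\,Shelah,
\emph{A countable structure does not have a free uncountable
automorphism group},
Bull. London Math. Soc. \textbf{35} (2003), 1--7.

\bibitem{Sh771} S.\,Shelah,
\emph{Polish algebras, shy from freedom},
Israel J. Math. \textbf{181} (2011), 477--507.

\bibitem{Solecki} S.\,Solecki,
\emph{Polish group topologies},
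Sets and Proofs, London Math. Soc. Lecture Note Ser. 258,
Cambridge Univ. Press, 1999, 339--364.

\end{thebibliography}

\end{document}
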